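# The spectral flow formula for twisted Dirac operators from Weyl's law and the Euler–Maclaurin formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the formula for the spectral flow of twisted Dirac operators in terms of the $\hat A$-form, the odd Chern character form and $\xi$-invariants. The proof uses no index theorem, no boundary value problem, no heat kernel expansion and no Mehler formula. The Euler–Maclaurin formula and cyclicity of the trace give a first-order linear differential equation for the relevant heat trace. Its solution is the characteristic form, and its initial value is given by Weyl's law.

## 1. Introduction

### The theorem

Let $(M,g)$ be a closed Riemannian spin manifold of dimension $n=2m+1$, with curvature $R\in\Omega^2(M,\operatorname{End}TM)$. Let $E\to M$ be a Hermitian bundle with a smooth family $(\nabla^s)_{s\in[a,b]}$ of metric connections. Write $F^s$ for the curvature of $\nabla^s$, put $A^s=\partial_s\nabla^s$, and let $D^s$ be the twisted Dirac operator on $\Sigma M\otimes E$. Set
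$$
\hat A(TM)={\det}^{1/2}\frac{R/4\pi i}{\sinh(R/4\pi i)},\qquad
\operatorname{ch}^{\rm odd}(\nabla^\bullet)=\int_a^b\operatorname{tr}\Big(\frac{A^s}{2\pi i}\wedge\exp\frac{F^s}{2\pi i}\Big)\,ds .
$$
As usual, $\xi(D)=\frac12(\eta(D,0)+\dim\ker D)$, where $\eta(D,z)$ is the meromorphic continuation of $\sum_{\lambda\ne0}\operatorname{sign}(\lambda)|\lambda|^{-z}$. The existence of $\eta(D,0)$ [APS] is needed only for the statement to make sense.

Spectral flow is defined as in [Ph]. Cut $[a,b]$ into intervals on each of which some $\pm\Lambda$, with $\Lambda>0$, is never an eigenvalue. Then add up the increments of $\operatorname{rk}\chi_{[0,\Lambda]}(D^s)$ over these intervals.

**Theorem** (the main theorem of Bär–Ziemke [BZ]).
$$
\operatorname{sf}(D^\bullet)=-\int_M\hat A(TM)\wedge\operatorname{ch}^{\rm odd}(\nabla^\bullet)+\xi(D^b)-\xi(D^a).
$$

The bundle and the path are arbitrary, and $D^a$ and $D^b$ may have kernels.

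*Sign convention.* Clifford multiplication satisfies $c(v)^2=-|v|^2$, and we take $c(e_1)\cdots c(e_n)=i^{m+1}$ for oriented orthonormal frames. For the other spinor module the same proof gives the opposite sign in front of the integral. As a check, on $\mathbb R/2\pi\mathbb Z$ the connections $d+is\,dx$, $s\in[0,1]$, give $D^s=i\partial_x-s$. Here $\operatorname{sf}=-1$ and $\int\operatorname{ch}^{\rm odd}=1$.

### Previous proofs

Two routes to the theorem are known.

1. **Through the Atiyah–Patodi–Singer theorem** on $M\times[a,b]$. This goes back to [APS]; see [Go, §1.1]. Bär and Ziemke carry it out using also the identification of spectral flow with an APS index [DR] and a theorem on changing boundary conditions [BB]. The deduction is short, but the work is in the quoted theorem, which rests on the local index theorem and on the analysis of a nonlocal boundary problem.

2. **Through the variation of $\eta$ and Getzler's rescaling** [G2, BF, G3]. A detailed version for general $E$ is given by Dai and Li [DL, §3–4]. One constructs the heat kernel, passes to normal coordinates and a synchronous frame, proves that the rescaled kernels converge, and evaluates the limit by Mehler's formula. Later treatments of this local computation, such as [BGV, Po, La], are also based on rescaling.

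Some derivation of $\hat A$ is unavoidable. For $M=X\times S^1$ and $\nabla^s=\nabla+is\,dx$, the theorem is the Atiyah–Singer formula for twisted Dirac operators on $X$.

### What is new

The new contribution is the computation of the local term in Sections 3 and 4. Both known routes need information about the heat kernel $m$ orders beyond its leading term. We need only the leading term of the heat trace, that is, Weyl's law, which involves no curvature.

The idea is to differentiate $\operatorname{Tr}(Be^{-tD^2})$ in $t$ and then remove the two derivatives in the resulting factor $D^2$. This is done by the trace identity of Lemma 1, which is the Euler–Maclaurin formula on a single interval. The Todd series $x/(1-e^{-x})$ in that formula produces $\hat A$. (Hong [Ho, §6] asked whether the Euler–Maclaurin formula can explain the appearance of $\hat A$ in index theory.)

Thus the heat kernel construction, the special coordinates and frames, the convergence of rescaled kernels and Mehler's formula are replaced by one calculus identity, one commutator and one integrating factor. We quote only basic elliptic theory and the standard curvature identities for spinors. Weyl's law is proved in the appendix, so it hides no heat kernel construction.

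The following ideas are borrowed. The weights in Section 3 are Getzler's [G1]. Commutators with coordinate functions were used by Schwinger [Sc] to treat constant fields in flat space, and by Higson [Hi] to continue zeta functions. Identity (13) is due to Getzler [G3]; see also [CP]. Section 5 and the appendix are standard in substance and are included to make the proof complete.

## 2. Preliminaries

In Sections 2–4 we suppress $s$, write $\nabla$ also for the connection on $\Sigma M\otimes E$, and put
$$
H=D^2,\qquad \langle P\rangle=\operatorname{Tr}(Pe^{-tH}).
$$
All forms and operators may depend smoothly on $s$. All $O$-estimates are for $0<t\le1$ and are uniform in $s$.

Extend $c$ to $\operatorname{End}E$-valued forms by $c(e^{j_1}\wedge\dots\wedge e^{j_p}\otimes B)=c(e_{j_1})\cdots c(e_{j_p})\otimes B$ for $j_1<\dots<j_p$. Then $\partial_sD^s=c(A^s)$.

**Quoted facts** [LM, II.4, II.8, III.5]. The operator $D$ is self-adjoint with discrete spectrum and smooth eigensections. For $k\in\mathbb Z$, the norm $\|u\|_k=\|(1+H)^{k/2}u\|$ is equivalent to the Sobolev norm of order $k$. Moreover,
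$$
\begin{gathered}
H=\nabla^*\nabla+c(F)+\tfrac14\mathrm{scal},\qquad [\nabla_X,c(\alpha)]=c(\nabla_X\alpha),\\
[\nabla_X,\nabla_Y]=\tfrac12c\big(g(RX,Y)\big)+F(X,Y)+\nabla_{[X,Y]}.
\end{gathered}\tag{1}
$$
Here $g(RX,Y)$ is the 2-form $g(R(\cdot,\cdot)X,Y)=g(R(X,Y)\cdot,\cdot)$.

**Weyl's law** (Appendix A). We have $\langle1\rangle=O(t^{-n/2})$, and for every bundle endomorphism $B$,
$$
\lim_{t\to0}t^{n/2}\langle B\rangle=(4\pi)^{-n/2}\int_M\operatorname{tr}B\;d\mathrm{vol}.
$$
A product of an odd number $p<n$ of distinct $c(e_j)$ is traceless, since it anticommutes with any $c(e_k)$ that does not occur in it. Hence, for forms $\omega$ of odd degree,
$$
\lim_{t\to0}t^{n/2}\langle c(\omega)\rangle=I(\omega):=\frac{2^m\,i^{m+1}}{(4\pi)^{n/2}}\int_M\operatorname{tr}_E\omega ,\tag{2}
$$
where forms of degree less than $n$ have integral zero.

**A crude bound.** If $P$ and $Q$ are differential operators of orders at most $r$ and $q$, then, uniformly in $0\le\sigma\le t$,
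$$
\operatorname{Tr}\big(Pe^{-(t-\sigma)H}Qe^{-\sigma H}\big)=O\big(t^{-(n+r+q)/2}\big).\tag{3}
$$
Indeed, by cyclicity we may assume $\sigma\ge t/2$. Put $k=r+q$. The operator $Pe^{-(t-\sigma)H}Q(1+H)^{-k/2}$ is uniformly bounded, because heat operators are contractions in each Sobolev norm. The remaining factor $(1+H)^{k/2}e^{-\sigma H}$ has trace norm at most $\|(1+H)^{k/2}e^{-tH/4}\|\operatorname{Tr}e^{-tH/4}=O(t^{-(k+n)/2})$.

## 3. A trace identity and a commutator

Write $\delta Q=[H,Q]$ and
$$
T(x)=\frac{x}{1-e^{-x}}=\sum_{k\ge0}T_kx^k .
$$

**Lemma 1.** *If $P$ is a differential operator of order at most $r$ and $f\in C^\infty(M)$, then*
$$
t\,\langle P\,\delta f\rangle=\sum_{k=0}^nT_k\,t^k\,\big\langle[P,\delta^kf]\big\rangle+O\big(t^{(1-r)/2}\big).
$$

*Proof.* For a smooth function $\varphi$ on $[0,t]$, the Euler–Maclaurin formula says
$$
t\varphi'(t)=\sum_{k=0}^nT_k\,t^k\big(\varphi^{(k)}(t)-\varphi^{(k)}(0)\big)+O\big(t^{n+1}\max|\varphi^{(n+1)}|\big).
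$$
(For polynomials of degree at most $n$ this is the identity $t\partial=T(t\partial)(1-e^{-t\partial})$. For the Taylor remainder of $\varphi$, every term is bounded by the stated error.)

Apply it to $\varphi(\sigma)=\operatorname{Tr}(Pe^{-(t-\sigma)H}fe^{-\sigma H})$. One of the two heat operators is always smoothing, so we may differentiate under the trace:
$$
\varphi^{(k)}(\sigma)=\operatorname{Tr}\big(Pe^{-(t-\sigma)H}(\delta^kf)e^{-\sigma H}\big).
$$
Thus $\varphi'(t)=\langle P\,\delta f\rangle$, and cyclicity gives $\varphi^{(k)}(t)-\varphi^{(k)}(0)=\langle[P,\delta^kf]\rangle$. Since $H$ has scalar principal symbol, $\delta^kf$ has order at most $k$. By (3), the error is $O(t^{n+1-(2n+r+1)/2})=O(t^{(1-r)/2})$. ∎

We need only the leading parts of these commutators. A *word* is a product of factors $c(\alpha)$ and $\nabla_X$, where each $\alpha$ is a homogeneous $\operatorname{End}E$-valued form. Its *weight* is the total degree of the forms plus the number of derivatives. It is *odd* or *even* according to the total degree of the forms. These notions refer to the expression as written; we never need an operator to have a unique such expression.

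Between expressions of a given weight and parity, $\equiv$ means equality up to a sum of words of the same parity and lower weight. Congruences may be multiplied by words. The Clifford relations and (1) give
$$
c(\alpha)c(\beta)\equiv c(\alpha\wedge\beta),\qquad
\nabla_Xc(\alpha)\equiv c(\alpha)\nabla_X,\qquad
[\nabla_X,\nabla_Y]\equiv\tfrac12c\big(g(RX,Y)\big).\tag{4}
$$
In particular, if $\beta$ is a scalar form of even degree, then $c(\beta)$ commutes with every word up to lower weight.

Fix finitely many vector fields $U_l$ and gradient fields $V_l$ with $\sum_lU_l\otimes V_l=\sum_je_j\otimes e_j$. In a chart, $\sum_j\partial_j\otimes\operatorname{grad}x^j$ has this property, and we patch with a partition of unity, cutting off the $x^j$ outside its supports. Then
$$
\nabla_X=\sum_lg(X,U_l)\nabla_{V_l},\qquad H\equiv-\sum_l\nabla_{U_l}\nabla_{V_l}+c(F).\tag{5}
$$

**Lemma 2.** *Let $P=c(\omega)\nabla_{X_1}\cdots\nabla_{X_r}$ have weight $w$, and let $Y=\operatorname{grad}f$. Then $\delta f\equiv-2\nabla_Y$. For $k\ge0$ we have, in weight $w+2k-1$,*
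$$
[P,\delta^kf]\equiv P_k:=\sum_{j=1}^rc\big(\omega\wedge g(X_j,R^kY)\big)\,\nabla_{X_1}\cdots\widehat{\nabla_{X_j}}\cdots\nabla_{X_r},
$$
*where the hat denotes omission.*

*Proof.* First, $\delta f=-2\nabla_Y+d^*df$. For a $TM$-valued form $Z$ of even degree put $\nabla_Z=\sum_lc(g(Z,U_l))\nabla_{V_l}$. By (4) and the skew-symmetry of $R$,
$$
[\nabla_X,\nabla_Z]\equiv-\tfrac12c\big(g(X,RZ)\big).
$$
Hence, by (5),
$$
\delta\nabla_Z\equiv-\sum_l\big([\nabla_{U_l},\nabla_Z]\nabla_{V_l}+\nabla_{U_l}[\nabla_{V_l},\nabla_Z]\big)\equiv\nabla_{RZ}.
$$
So $\delta^kf\equiv-2\nabla_{R^{k-1}Y}$ for $k\ge1$, in weight $2k-1$. It follows that
$$
[c(\omega),\delta^kf]\equiv0,\qquad[\nabla_X,\delta^kf]\equiv c\big(g(X,R^kY)\big).
$$
For $k=0$ these two relations hold exactly. The Leibniz rule and (4) finish the proof. ∎

## 4. The heat trace

Put
$$
G_t={\det}^{1/2}\Big(\frac{tR/2}{\sinh(tR/2)}\Big)\,e^{-tF},\qquad L_t=\frac1{2t}\operatorname{tr}_{TM}T(tR)+F .
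$$
The component of degree $2j$ of $G_t^{\pm1}$ is $t^j$ times a form independent of $t$. We have $\det^{1/2}=\exp\frac12\operatorname{tr}\log$, $\operatorname{tr}R=0$, and
$$
x\frac{d}{dx}\log\frac{\sinh(x/2)}{x/2}=T(x)-1-\frac x2 .
$$
Therefore
$$
\partial_t\big(t^{n/2}G_t^{-1}\big)=t^{n/2}G_t^{-1}\wedge L_t.\tag{6}
$$

**Proposition.** *For $\omega\in\Omega^p(M,\operatorname{End}E)$ with $p$ odd,*
$$
\langle c(\omega)\rangle=t^{-p/2}\,I(\omega\wedge G_1)+O\big(t^{-(p-1)/2}\big).
$$

*Proof.* For an integer $\nu\ge0$ consider the statement
$$
(S_\nu):\qquad\langle P\rangle=O\big(t^{-(w+\nu)/2}\big)\quad\text{for every $w$ and every odd word $P$ of weight $w$.}
$$
By (3), $(S_n)$ holds. Assuming $(S_\nu)$, we shall prove for all $\omega$ of odd degree $p$ that
$$
\langle c(\omega)\rangle=t^{-p/2}\,I(\omega\wedge G_1)+O\big(t^{-(p+\nu-1)/2}\big).\tag{7}
$$
If $\nu\ge1$, we shall then deduce $(S_{\nu-1})$. So $(S_0)$ holds, and (7) with $\nu=0$ is the proposition.

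*Step 1: removing two derivatives.* Let $P$ and $Y$ be as in Lemma 2, with $P$ odd. Lemmas 1 and 2 give
$$
\langle P\nabla_Y\rangle=-\frac12\sum_{k=0}^nT_k\,t^{k-1}\langle P_k\rangle+O\big(t^{-(w+\nu)/2}\big).\tag{8}
$$
To check the error, divide Lemma 1 by $-2t$. There are three contributions.

- Replacing $\delta f$ by $-2\nabla_Y$ drops odd words of weight at most $w$.
- Replacing $[P,\delta^kf]$ by $P_k$ drops $t^{k-1}$ times odd words of weight at most $w+2k-2$.
- The error of Lemma 1 becomes $O(t^{-(r+1)/2})$.

The first two are $O(t^{-(w+\nu)/2})$ by $(S_\nu)$. So is the third, because $r+1\le w$.

*Step 2: the differential equation.* Apply (8) to $P=c(\omega)\nabla_{U_l}$ and $Y=V_l$, and sum over $l$. We have $\sum_lg(U_l,R^kV_l)=\operatorname{tr}R^k$, and $R^k=0$ for $k>m$. With (5) and $(S_\nu)$ we obtain
$$
-\partial_t\langle c(\omega)\rangle=\langle c(\omega)H\rangle=\langle c(\omega\wedge L_t)\rangle+O\big(t^{-(p+1+\nu)/2}\big).\tag{9}
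$$
The size of the error is unchanged when $\omega$ is replaced by $t^j$ times a form of degree $p+2j$. We may therefore use the second equality in (9) with $\omega\wedge G_t^{-1}$ in place of $\omega$. By (6), the function
$$
y(t)=t^{n/2}\big\langle c(\omega\wedge G_t^{-1})\big\rangle
$$
then satisfies
$$
y'(t)=O(t^{\kappa-1}),\qquad\kappa=\tfrac12(n-p-\nu+1).
$$
By (3) and (2), $y$ is bounded and $y(0+)=I(\omega)$. Hence
$$
t^{n/2}\big\langle c(\omega\wedge G_t^{-1})\big\rangle=I(\omega)+O(t^\kappa).\tag{10}
$$
For $\kappa>0$ this follows by integrating $y'$ from $0$. For $\kappa\le0$ it follows from boundedness.

Apply (10) to each homogeneous component of $\omega\wedge G_t$. Again the factor $t^j$ compensates for the rise in degree, so
$$
t^{n/2}\langle c(\omega)\rangle=I(\omega\wedge G_t)+O(t^\kappa).\tag{11}
$$
Since $I$ sees only degree $n$, we have $I(\omega\wedge G_t)=t^{(n-p)/2}I(\omega\wedge G_1)$. Thus (11) is (7).

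*Step 3: improving the bound.* Let $\nu\ge1$. We prove $(S_{\nu-1})$ by induction on the number of derivatives in the word. Terms of lower weight already obey the required bound by $(S_\nu)$, so we may work modulo $\equiv$.

For words without derivatives, the bound follows from (4) and (7). By (4) and (5), an odd word of weight $w+1$ with $r+1$ derivatives is congruent to a sum of words $P\nabla_Y$ as in Step 1. Each $P_k$ has weight $w+2k-1$ and $r-1$ derivatives, and it vanishes if $r=0$. By induction,
$$
t^{k-1}\langle P_k\rangle=O\big(t^{k-1-(w+2k-1+\nu-1)/2}\big)=O\big(t^{-(w+\nu)/2}\big).
$$
So (8) gives $\langle P\nabla_Y\rangle=O(t^{-(w+\nu)/2})$, which is the bound $(S_{\nu-1})$ in weight $w+1$. ∎

Now take $\omega=A^s$. The constant in (2) equals $\sqrt\pi\,(i/2\pi)^{m+1}$. Only the part of $G_1$ of degree $2m$ contributes, and $G_{i/2\pi}=\hat A(TM)\wedge\exp(F^s/2\pi i)$. Hence, uniformly in $s$,
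$$
\begin{aligned}
\lim_{t\to0}\sqrt{t/\pi}\;\langle c(A^s)\rangle
&=\frac i{2\pi}\int_M\operatorname{tr}\big(A^s\wedge G_{i/2\pi}\big)\\
&=-\int_M\hat A(TM)\wedge\operatorname{tr}\Big(\frac{A^s}{2\pi i}\wedge\exp\frac{F^s}{2\pi i}\Big).
\end{aligned}\tag{12}
$$

## 5. Proof of the theorem

For $\tau>0$ define
$$
\psi(\lambda)=\chi_{[0,\infty)}(\lambda)-\frac1{\sqrt\pi}\int_{-\infty}^\lambda e^{-x^2}dx,\qquad \xi_\tau(D)=\operatorname{Tr}\psi(\tau D).
$$
The function $\psi$ has Gaussian decay, is odd away from $0$, and satisfies $\psi(0)=\frac12$.

Consider one of the intervals in the definition of spectral flow, with its level $\Lambda$. By continuity and compactness, a neighbourhood of $\Lambda$ contains no eigenvalue of $D^s$ for $s$ in this interval. The function $\psi(\tau\lambda)-\chi_{[0,\Lambda]}(\lambda)$ is smooth except for a jump at $\Lambda$. Smoothing the jump inside that neighbourhood gives a Schwartz function $\Phi$ with
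$$
\operatorname{Tr}\Phi(D^s)=\xi_\tau(D^s)-\operatorname{rk}\chi_{[0,\Lambda]}(D^s),\qquad
\Phi'(D^s)=-\frac\tau{\sqrt\pi}\,e^{-\tau^2(D^s)^2}.
$$
We have $\partial_s\operatorname{Tr}\Phi(D^s)=\operatorname{Tr}(c(A^s)\Phi'(D^s))$ (Appendix B). Integrating and summing over the intervals gives
$$
\xi_\tau(D^b)-\xi_\tau(D^a)=\operatorname{sf}(D^\bullet)-\frac\tau{\sqrt\pi}\int_a^b\operatorname{Tr}\big(c(A^s)e^{-\tau^2(D^s)^2}\big)\,ds.\tag{13}
$$
By (12), as $\tau\to0$ the right side tends to
$$
\operatorname{sf}(D^\bullet)+\int_M\hat A(TM)\wedge\operatorname{ch}^{\rm odd}(\nabla^\bullet).
$$

It remains to identify the limit of the left side. The zero eigenvalues contribute $\frac12(\dim\ker D^b-\dim\ker D^a)$. Let $\theta(\tau)$ be the contribution of the other eigenvalues. It decays exponentially as $\tau\to\infty$, and we have just shown that $\theta(0+)$ exists.

For $\lambda\ne0$ and $\operatorname{Re}z>0$, integration by parts gives
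$$
z\int_0^\infty\tau^{z-1}\psi(\tau\lambda)\,d\tau=\frac{\Gamma(\frac{z+1}2)}{2\sqrt\pi}\operatorname{sign}(\lambda)|\lambda|^{-z}.
$$
For large $\operatorname{Re}z$ the sum over the eigenvalues converges absolutely, so
$$
z\int_0^\infty\tau^{z-1}\theta(\tau)\,d\tau=\frac{\Gamma(\frac{z+1}2)}{2\sqrt\pi}\big(\eta(D^b,z)-\eta(D^a,z)\big).
$$
The left side is holomorphic for $\operatorname{Re}z>0$, so the identity holds there. Letting $z\downarrow0$ gives $\theta(0+)=\frac12(\eta(D^b,0)-\eta(D^a,0))$. Hence the left side of (13) tends to $\xi(D^b)-\xi(D^a)$. This proves the theorem. ∎

## Appendix: two standard facts

### A. Weyl's law

Take a finite partition of unity $\sum\phi^2=1$ subordinate to charts on which $\Sigma M\otimes E$ has an orthonormal frame. In a chart write $d\mathrm{vol}=J\,dx$. For a frame vector $v$ and $\zeta\in\mathbb R^n$ put
$$
u_\zeta=\phi\,J^{-1/2}e^{ix\cdot\zeta/\sqrt t}\,v .
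$$
Plancherel's theorem gives
$$
t^{n/2}\operatorname{Tr}K=(2\pi)^{-n}\sum_{\phi,v}\int_{\mathbb R^n}(Ku_\zeta,u_\zeta)\,d\zeta\tag{14}
$$
for operators $K$ of rank one, and hence for positive and for trace class operators.

Since $\|u_\zeta\|_{-2n}\le Ct^n|\zeta|^{-2n}$ and $\|(1+H)^ne^{-tH}\|\le Ct^{-n}$, we have
$$
\|e^{-tH}u_\zeta\|\le C\min(1,|\zeta|^{-2n}).
$$
So (14) gives $\langle1\rangle=O(t^{-n/2})$, and dominated convergence applies to (14) with $K=Be^{-tH}$.

Fix $\zeta$, let $|\zeta|_x$ be its Riemannian norm at $x$, and put $w_\sigma=e^{-\sigma|\zeta|_x^2}u_\zeta$ for $0\le\sigma\le1$. The principal symbol of $H$ is $|\zeta|_x^2$, so $\|(\partial_\sigma+tH)w_\sigma\|=O(\sqrt t)$. Integrating $\partial_\sigma(e^{-(1-\sigma)tH}w_\sigma)$ over $[0,1]$ gives $\|e^{-tH}u_\zeta-w_1\|=O(\sqrt t)$. Therefore
$$
(Be^{-tH}u_\zeta,u_\zeta)\longrightarrow\int\phi^2\,e^{-|\zeta|_x^2}\,(Bv,v)_x\,dx .
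$$
Insert this in (14) and use $\int e^{-|\zeta|_x^2}d\zeta=\pi^{n/2}J(x)$. The result is Weyl's law. ∎

### B. The derivative of $\operatorname{Tr}\Phi(D^s)$

Let $\Phi$ be a Schwartz function and $\rho(\lambda)=(1+\lambda^2)^{-n}$. By Appendix A,
$$
\operatorname{Tr}\rho(D^s)=\frac1{\Gamma(n)}\int_0^\infty t^{n-1}e^{-t}\langle1\rangle\,dt
$$
is bounded uniformly in $s$. For all real $\lambda$ and $\mu$,
$$
|\Phi(\mu)-\Phi(\lambda)-\Phi'(\lambda)(\mu-\lambda)|\le C(\mu-\lambda)^2\big(\rho(\lambda)+\rho(\mu)\big).
$$
For $|\mu-\lambda|\le1$ this is Taylor's theorem, and otherwise it holds term by term.

Let $(u_j,\lambda_j)$ and $(v_k,\mu_k)$ be orthonormal eigenbases, with eigenvalues, of $D^s$ and $D^{s'}$. The operator $W=D^{s'}-D^s$ is bounded, and $(\mu_k-\lambda_j)(u_j,v_k)=(Wu_j,v_k)$. Multiply the inequality at $(\lambda_j,\mu_k)$ by $|(u_j,v_k)|^2$ and sum over $j$ and $k$. Parseval's identity gives
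$$
\big|\operatorname{Tr}\Phi(D^{s'})-\operatorname{Tr}\Phi(D^s)-\operatorname{Tr}(W\Phi'(D^s))\big|\le C\|W\|^2\big(\operatorname{Tr}\rho(D^s)+\operatorname{Tr}\rho(D^{s'})\big).
$$
Since $W=(s'-s)c(A^s)+O(|s'-s|^2)$, the function $\operatorname{Tr}\Phi(D^s)$ is Lipschitz and has derivative $\operatorname{Tr}(c(A^s)\Phi'(D^s))$. ∎
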